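\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,tikz}

\title[A short proof of Chapoton's conjecture]{A short proof of Chapoton's conjecture on Newton polygons of $q$-Ehrhart polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{$q$-Ehrhart polynomial, Newton polygon, order polytope, order ideal, sign-reversing involution}

\subjclass[2020]{Primary: 06A07; Secondary: 52B20, 05A30}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand\LL{\mathcal{L}}
\newcommand\PP{\mathcal{P}}
\newcommand\order{\mathcal{O}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\maj{\operatorname{maj}}
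\newcommand\des{\operatorname{des}}
\newcommand\mc{\operatorname{mc}}
\newcommand\ord{\operatorname{ord}}
\newcommand\NT{\mathrm{Newton}}

\begin{document}

\begin{abstract}
Kim and Song determined the Newton polygon of the numerator of the $q$-Ehrhart polynomial of an order polytope, confirming a conjecture of Chapoton. We give a short, self-contained proof of their theorem. Adding or removing one element of an order ideal yields an expansion from which the left side of the polygon can be read off. The right side follows from the same expansion for the dual poset.
\end{abstract}

\maketitle

\section{Introduction}

Ehrhart \cite{Ehrhart} showed that the number of lattice points in the $n$th dilate of a lattice polytope is a polynomial in $n$. Chapoton \cite{Chapoton} refined this count by weighting each point with a power of $q$, and obtained a polynomial in the $q$-integer $[n]_q$. For order polytopes he predicted the Newton polygon of the numerator of this polynomial, and Kim and Song \cite{KimSong} proved that the prediction is correct. The purpose of this paper is to give a simpler proof of their theorem.

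We begin with the definitions. Write $[n]_q=(1-q^n)/(1-q)$ for $n\in\ZZ$, and $[m]_q!=[1]_q\cdots[m]_q$. Throughout, $P$ is a poset on $\{1,\dots,m\}$ with $m\ge1$, and $\overline P$ is its dual. The \emph{order polytope} $\order(P)$ is the set of order-preserving maps $P\to[0,1]$; see \cite{Stanley86}. For a map $f:P\to\ZZ$, put $|f|=f(1)+\dots+f(m)$. The following is the case of \cite[Theorem~3.1]{Chapoton} that concerns us. It is also a consequence of Lemma~\ref{lem:F} below.

\begin{thm}[Chapoton]\label{thm:Chapoton}
There is a unique polynomial $E_P(x)\in\QQ(q)[x]$ such that, for all integers $n\ge0$,
\[
E_P([n]_q)=\sum_{f\in n\order(P)\cap\ZZ^m}q^{|f|}.
\]
\end{thm}

This is the \emph{$q$-Ehrhart polynomial} of $\order(P)$. Write it in lowest terms as $E_P(x)=N_P(q,x)/D_P(q)$, with $N_P\in\ZZ[q,x]$ and $D_P\in\ZZ[q]$. The choice of sign will not matter.

The \emph{Newton polygon} $\NT(G)$ of a polynomial $G(q,x)$ is the convex hull of the pairs $(i,k)$ for which $q^ix^k$ occurs in $G$. Following \cite{KimSong}, for integers $1\le a_1\le\dots\le a_m$ and $h\ge a_1+\dots+a_m$, let $C(a_1,\dots,a_m;h)$ be the convex hull of
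\[
(a_1+\dots+a_k,\,k)\quad(0\le k\le m),\qquad (h-m,\,0),\qquad (h,\,m).
\]
Figure~\ref{fig:C} shows one such polygon. For $v\in P$, let $\mc(v)$ be the number of elements in a longest chain of $P$ with top element $v$, and let $\overline{\mc}(v)$ be the same quantity for $\overline P$. In this notation, \cite[Conjecture~5.3]{Chapoton} reads as follows.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.65]
\fill[gray!25] (0,0)--(1,1)--(5,3)--(6,3)--(3,0)--cycle;
\draw[thick] (0,0)--(1,1)--(5,3)--(6,3)--(3,0)--cycle;
\draw[->] (0,0)--(7,0) node[right] {$q$};
\draw[->] (0,0)--(0,3.7) node[above] {$x$};
\foreach \i in {0,...,6} \node[below] at (\i,-0.1) {$\i$};
\foreach \k in {1,2,3} \node[left] at (0,\k) {$\k$};
\foreach \i/\k in {0/0,1/1,3/2,5/3,3/0,4/1,5/2,6/3} \fill (\i,\k) circle (3pt);
\end{tikzpicture}
\caption{The polygon $C(1,2,2;6)$, with the two ends of each row marked.}
\label{fig:C}
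\end{figure}

\begin{conj}[Chapoton; proved in \cite{KimSong}]\label{conj:Chapoton}
List the numbers $\overline{\mc}(v)$, $v\in P$, as $a_1\le\dots\le a_m$. Then there is an integer $h\ge a_1+\dots+a_m$ such that
\[
\NT(N_P(q,x))=C(a_1,\dots,a_m;h).
\]
\end{conj}

The proof of Kim and Song, the only earlier one that we know, works with a sum over linear extensions $\pi$. They minimize $\maj(\pi)-k\des(\pi)$ by analyzing descent blocks, compare the contributions of extensions with different numbers of descents, and estimate the highest powers of $q$ separately. We need none of these steps. We expand the $q$-Ehrhart polynomial in powers of $1+(q-1)x$. Each coefficient is then, up to sign, a generating function whose lowest term can be seen directly, and duality turns lowest terms into highest terms.

The tools have precedents. The variable $1+(q-1)x$ and the duality both appear in \cite{Chapoton}. Beck and Kunze \cite[Theorem~2 and Corollary~4]{BeckKunze} used Brion's theorem \cite{Brion} to express the coefficients in this variable through the vertex cones of the polytope. Our Lemma~\ref{lem:expansion} is what their formula becomes for an order polytope after applying Stanley's reciprocity theorem \cite{Stanley72}, and it resembles the signed decompositions of Lawrence and Varchenko (see \cite{BHS}). We prove it directly, by adapting the involution that Grinberg \cite{Grinberg} used for the antipode formula of Malvenuto and Reutenauer \cite{MR}. Our contribution is the observation that this identity determines the whole Newton polygon. None of the results mentioned in this paragraph is assumed below.

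In Section~\ref{sec:main} we state the theorem of Kim and Song and deduce Conjecture~\ref{conj:Chapoton} from it. Section~\ref{sec:ideals} contains two lemmas on order ideals, and Section~\ref{sec:proof} completes the proof.

\section{The main result}
\label{sec:main}

In this section we fix notation, state the main theorem, and derive the conjecture.

Let $\NN=\{0,1,2,\dots\}$. For $n\in\NN$, let $\PP(P,n)$ be the set of order-reversing maps $P\to\{0,\dots,n\}$. These are the lattice points of $n\order(\overline P)$, so
\begin{equation}\label{eq:W}
W_P(n,q):=\sum_{\sigma\in\PP(P,n)}q^{|\sigma|}=E_{\overline P}([n]_q).
\end{equation}

The poset $P$ is \emph{naturally labeled} if $u<v$ whenever $u<_Pv$. Let $\LL(P)$ be the set of \emph{linear extensions} of $P$, that is, of permutations $\pi=\pi_1\dots\pi_m$ in which $u$ precedes $v$ whenever $u<_Pv$. The number and the sum of the \emph{descents} of $\pi$, the indices $i$ with $\pi_i>\pi_{i+1}$, are written $\des(\pi)$ and $\maj(\pi)$. Kim and Song state their theorem for
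\[
F_P(q,x)=\sum_{\pi\in\LL(P)}q^{\maj(\pi)}\prod_{i=1}^m\bigl([i-\des(\pi)]_q+q^{i-\des(\pi)}x\bigr)\in\ZZ[q,q^{-1},x].
\]
By a classical formula of Stanley \cite[\S8]{Stanley72}, this is a $q$-Ehrhart polynomial with its denominator cleared. We recall the standard argument for completeness. Linear extensions play no other part in our proof.

\begin{lem}\label{lem:F}
If $P$ is naturally labeled, then $F_P(q,x)=[m]_q!\,E_{\overline P}(x)$.
\end{lem}

\begin{proof}
Given $\sigma\in\PP(P,n)$, sort $P$ by decreasing value of $\sigma$, breaking ties by increasing label. This gives a linear extension $\pi$. The maps that give a fixed $\pi$ are those with $n\ge\sigma(\pi_1)\ge\dots\ge\sigma(\pi_m)\ge0$ and strict inequality at each descent. Subtract from $\sigma(\pi_i)$ the number of descents $j\ge i$. This lowers $|\sigma|$ by $\maj(\pi)$, and identifies these maps with the partitions having at most $m$ parts, each at most $n-\des(\pi)$. Their generating function is the Gaussian polynomial $\prod_{i=1}^m[n+i-\des(\pi)]_q/[m]_q!$, which is $0$ if $n<\des(\pi)$. Since $[n+j]_q=[j]_q+q^j[n]_q$, we get $[m]_q!\,W_P(n,q)=F_P(q,[n]_q)$ for all $n\in\NN$.
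\end{proof}

For a nonzero Laurent series $g\in\QQ((q))$, the \emph{order} $\ord g$ is the least exponent occurring in $g$. We regard $\QQ(q)$ as a subfield of $\QQ((q))$. The \emph{degree} of a nonzero $g\in\QQ(q)$ is the degree of its numerator minus that of its denominator, so that
\begin{equation}\label{eq:degord}
\deg g(1/q)=-\ord g(q).
\end{equation}
Order and degree are additive on products. If one term of a finite sum has smaller order than all the others, then the sum has that order. The same holds for a term of larger degree than all the others.

Write $[x^k]G$ for the coefficient of $x^k$ in $G$. Suppose that $G\in\ZZ[q,x]$ has degree $m$ in $x$, and that for some $d$ and some $1\le a_1\le\dots\le a_m$,
\begin{equation}\label{eq:rows}
\ord\,[x^k]G=a_1+\dots+a_k,\qquad \deg\,[x^k]G=d+k\qquad(0\le k\le m).
\end{equation}
Then $d+m\ge a_1+\dots+a_m$ and $\NT(G)=C(a_1,\dots,a_m;d+m)$, because the points $(d+k,k)$ lie on the segment from $(d,0)$ to $(d+m,m)$. Thus the last assertion of the following theorem follows from the first.

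\begin{thm}[Kim and Song]\label{thm:main}
Let $P$ be naturally labeled, and list the numbers $\mc(v)$, $v\in P$, as $b_1\le\dots\le b_m$. Then, for $0\le k\le m$,
\[
\ord\,[x^k]F_P(q,x)=b_1+\dots+b_k,\qquad \deg\,[x^k]F_P(q,x)=\binom m2+k.
\]
In particular, $F_P(q,x)=[m]_q!\,E_{\overline P}(x)$ lies in $\ZZ[q,x]$, and
\[
\NT(F_P(q,x))=C\left(b_1,\dots,b_m;\binom{m+1}2\right).
\]
\end{thm}

The proof is given in Section~\ref{sec:proof}. We first check that the conjecture follows.

\begin{proof}[Proof of Conjecture~\ref{conj:Chapoton}]
Since $E_P$ does not depend on the labels, we may take $\overline P$ to be naturally labeled. By Theorem~\ref{thm:main}, $F_{\overline P}=[m]_q!\,E_P$ is a polynomial, so $D_P$ divides $[m]_q!$ and has order $0$. Now $N_P=F_{\overline P}\,D_P/[m]_q!$. Hence Theorem~\ref{thm:main} shows that $N_P$ satisfies \eqref{eq:rows} with $d=\deg D_P$, and we can take $h=\deg D_P+m$.
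\end{proof}

\section{Two lemmas on order ideals}
\label{sec:ideals}

In this section we expand $W_P(n,q)$ in powers of $q^n$ and find the order of each coefficient. The labeling of $P$ is arbitrary here. An \emph{order ideal} is a set $I\subseteq P$ such that $u<_Pv$ and $v\in I$ imply $u\in I$.

\begin{defn}
Let $n\in\NN$. A pair $(I,f)$, where $I$ is an order ideal and $f:P\to\NN$, is \emph{$n$-admissible} if
\begin{itemize}
\item[(a)] $f(v)>n$ for all $v\in I$, and $f(u)<f(v)$ whenever $u<_Pv$ both lie in $I$;
\item[(b)] $f(u)\ge f(v)$ whenever $u<_Pv$ both lie outside $I$.
\end{itemize}
For $0\le k\le m$, define
\[
g_k(q)=(-1)^k\sum_{\substack{(I,f)\ 0\text{-admissible}\\ |I|=k}}q^{|f|}\in\ZZ[[q]].
\]
\end{defn}

\begin{lem}\label{lem:expansion}
For all $n\in\NN$,
\[
W_P(n,q)=\sum_{k=0}^m g_k(q)\,q^{nk}.
\]
\end{lem}

\begin{proof}
Adding $n$ to the values of $f$ on $I$ is a bijection from $0$-admissible pairs to $n$-admissible pairs. So the right side is the sum of $(-1)^{|I|}q^{|f|}$ over all $n$-admissible pairs. The pairs with $\max f\le n$ are exactly the pairs $(\emptyset,\sigma)$ with $\sigma\in\PP(P,n)$, and they contribute $W_P(n,q)$. We show that the others cancel.

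Fix $f$ with $\max f>n$. Among the elements at which $f$ is largest, choose one, $z$, that is minimal for $\le_P$. Then $f(z)>n$ and
\begin{equation}\label{eq:z}
f(v)\le f(z)\ \text{ for }v>_Pz,\qquad f(v)<f(z)\ \text{ for }v<_Pz.
\end{equation}
Let $(I,f)$ be $n$-admissible.

Case 1: $z\in I$. By (a) and \eqref{eq:z}, no element of $I$ lies above $z$. Hence $I\setminus\{z\}$ is an order ideal, and it inherits (a). An element outside $I$ that is comparable with $z$ must lie above $z$, so \eqref{eq:z} gives (b).

Case 2: $z\notin I$. By (b) and \eqref{eq:z}, every element below $z$ lies in $I$. Hence $I\cup\{z\}$ is an order ideal, and it inherits (b). An element of $I$ that is comparable with $z$ must lie below $z$, so \eqref{eq:z} and $f(z)>n$ give (a).

Thus removing or adding $z$ is an involution on the ideals $I$ for which $(I,f)$ is $n$-admissible, and it reverses the sign $(-1)^{|I|}$.
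\end{proof}

\begin{lem}\label{lem:order}
List the numbers $\mc(v)$, $v\in P$, as $b_1\le\dots\le b_m$. Then $g_k\ne0$ and $\ord g_k=b_1+\dots+b_k$ for $0\le k\le m$.
\end{lem}

\begin{proof}
All terms of $g_k$ have the same sign, so we need the least value of $|f|$ over $0$-admissible pairs with $|I|=k$. Every chain with top element $v\in I$ lies in $I$, so (a) gives $f(v)\ge\mc(v)$. Hence $|f|\ge b_1+\dots+b_k$.

For equality, let $I$ consist of $k$ elements with the smallest values of $\mc$, and let $f$ equal $\mc$ on $I$ and $0$ elsewhere. Since $u<_Pv$ implies $\mc(u)<\mc(v)$, the set $I$ is an order ideal and $(I,f)$ is $0$-admissible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We now combine the two lemmas, applied to $P$ and to $\overline P$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $1+(q-1)[n]_q=q^n$, equation \eqref{eq:W} and Lemma~\ref{lem:expansion} show that
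\begin{equation}\label{eq:E}
E_{\overline P}(x)=\sum_{j=0}^m g_j(q)\bigl(1+(q-1)x\bigr)^j
\end{equation}
at the infinitely many points $x=[n]_q$, and hence in $\QQ((q))[x]$. Substituting $x=(y-1)/(q-1)$ shows that each $g_j$ lies in $\QQ(q)$. The same is true of the series $\overline g_j$ defined by $\overline P$.

The bijection $\sigma\mapsto n-\sigma$ gives $W_P(n,q)=q^{mn}W_{\overline P}(n,1/q)$. By Lemma~\ref{lem:expansion}, the polynomials $\sum_j g_j(q)y^j$ and $\sum_j\overline g_j(1/q)y^{m-j}$ therefore agree at every $y=q^n$, so
\[
g_j(q)=\overline g_{m-j}(1/q).
\]
By \eqref{eq:degord} and Lemma~\ref{lem:order} for $\overline P$, we have $\deg g_m=0$ and $\deg g_j<0$ for $j<m$.

Taking the coefficient of $x^k$ in \eqref{eq:E} and using Lemma~\ref{lem:F}, we get
\[
[x^k]F_P(q,x)=[m]_q!\,(q-1)^k\sum_{j=k}^m\binom jk g_j(q).
\]
In the sum, the term $j=k$ alone has the smallest order, namely $b_1+\dots+b_k$, by Lemma~\ref{lem:order}. The term $j=m$ alone has the largest degree, namely $0$. The factor $[m]_q!\,(q-1)^k$ has order $0$ and degree $\binom m2+k$, and the theorem follows.
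\end{proof}

We close with an example and a remark, neither of which is needed above.

\begin{exam}
Let $m=3$, with $1<_P2$ and $1<_P3$ as the only relations. Then $(b_1,b_2,b_3)=(1,2,2)$ and
\begin{align*}
g_0&=\frac{1+q^2}{(1-q)(1-q^2)(1-q^3)}, & g_1&=\frac{-q}{(1-q)^3},\\
g_2&=\frac{2q^3}{(1-q)^2(1-q^2)}, & g_3&=\frac{-q^5}{(1-q)^2(1-q^3)}.
\end{align*}
The orders are $0,1,3,5$ and the degrees are $-4,-2,-1,0$. The polynomial
\[
F_P(q,x)=(1+qx)(1+q+q^2x)\bigl(1+q+q^2+(q^2+q^3)x\bigr)
\]
has the Newton polygon drawn in Figure~\ref{fig:C}.
\end{exam}

\begin{rem}
The minimum on which the proof in \cite{KimSong} rests comes out as a by-product. Let $P$ be naturally labeled and put $y=1+(q-1)x$, so that $[j]_q+q^jx=(1-q^jy)/(1-q)$. Expand the definition of $F_P$ by the $q$-binomial theorem and compare coefficients of $y^k$ with \eqref{eq:E}. This gives
\[
\qbinom mk\sum_{\pi\in\LL(P)}q^{\maj(\pi)-k\des(\pi)+\binom{k+1}2}=(-1)^k(1-q)^m[m]_q!\,g_k(q),
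\]
where $\qbinom mk=[m]_q!/([k]_q!\,[m-k]_q!)$. By Lemma~\ref{lem:order}, the least value of $\maj(\pi)-k\des(\pi)+\binom{k+1}2$ on $\LL(P)$ is $b_1+\dots+b_k$.
\end{rem}

\end{document}
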